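# A Leibniz rule for rigidity, and weight modules for affine $\mathfrak{sl}_2$ at admissible levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the category of finitely generated weight modules for $L_k(\mathfrak{sl}_2)$ at an admissible level is rigid, and hence ribbon. If a module $X$ had no dual, its contragredient $X'$ would act on tensor powers of $X$ like the derivative $d/dX$. Then $(X\boxtimes X')^{\boxtimes n}$ would have length at least $n!$. Spectral flow shows that, for indecomposable $X$, this length grows at most exponentially. No fusion rule, free field realization or correlation function is computed.

## 1. Introduction

Let $k=-2+u/v$ with $u,v\ge2$ coprime integers, and let $V=L_k(\mathfrak{sl}_2)$ be the simple affine vertex operator algebra. A *weight module* is a $V$-module $W=\bigoplus_{\mu,d\in\mathbb C}W_{\mu,d}$ such that:

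- $h_0$ acts on $W_{\mu,d}$ by $\mu$, and $L_0$ acts with generalized eigenvalue $d$;
- each $W_{\mu,d}$ is finite-dimensional;
- for fixed $\mu$, $W_{\mu,d}=0$ when $\operatorname{Re}d$ is sufficiently negative.

Let $\mathcal W$ be the braided tensor category of finitely generated weight modules.

**Theorem A.** *The category $\mathcal W$ is rigid, with duals given by contragredient modules. With the twist $e^{2\pi iL_0}$, it is a braided ribbon category.*

### Previous work

Theorem A is the main theorem of Creutzig, McRae and Yang [CMY]. They embed $V$ in a Virasoro minimal model tensored with a half-lattice algebra, and compute fusion products using singular vectors. They then determine the simple and induced modules of this extension and apply the Drinfeld center criterion of [CMSY]. Nakano, Orosz Hunziker, Ros Camacho and Wood [NORW] gave an independent analytic proof using integrals of screening currents.

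A more general method is now available. Etingof and Penneys [EP] proved that an indecomposable object $X$ of a suitable linear braided category is rigid if $\dim\operatorname{End}(X^{\otimes n})<n!$ for some $n$ and the unit is a direct summand of some $Y\otimes X$. McRae [M2] removed the direct summand hypothesis for abelian *pivotal* braided r-categories with simple unit. He attributes the argument to ChatGPT, prompted by Bin Gui. It starts from a rigidity criterion derived from [M1], lifts the $n!$ permutations to braids, and shows that these braids are orthogonal for a pairing built from braidings and twists.

To our knowledge, [M2] offers the shortest existing route to Theorem A. It still requires a growth estimate for $\mathcal W$, or a passage through the $N=2$ superconformal algebra. This is because its vertex algebraic theorems concern $C_1$-cofinite modules, and most weight modules are not $C_1$-cofinite.

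### What is new

An *r-category* [BD] is a monoidal category with an anti-equivalence $D$ and bijections
$$\operatorname{Hom}(W,DX)\cong\operatorname{Hom}(W\otimes X,\mathbf 1)$$
natural in $W$ and $X$. We prove the following directly from this definition.

**Theorem B.** *Let $\mathcal C$ be an abelian braided r-category in which $\mathbf 1$ is simple and every object has finite length. If $X\in\mathcal C$ is not rigid, then for every $n\geq 1$ there is an epimorphism*
$$(X\otimes DX)^{\otimes n}\twoheadrightarrow\mathbf 1^{\oplus n!}.$$

The principle that non-rigidity forces factorial growth is due to [EP]. The use of the kernel of $X\otimes DX\to D(X\otimes DX)$ in place of a direct summand is due to [M2]. Our proof simplifies that route in three ways.

1. A single induction step, modelled on the Leibniz rule (Lemma 1), replaces the permutation braids, the pairing and the orthogonality computation. The only braid identity it needs is one hexagon.
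2. The rigidity criterion has a short direct proof (Lemma 2). Neither lemma uses a twist, a pivotal structure or a ground field.
3. The growth estimate for $\mathcal W$ follows directly from spectral flow (Lemma 4).

No result of [CMY], [CMSY], [NORW], [EP], [M1] or [M2] is used. The facts about $\mathcal W$ that we quote are stated in Section 3. All of them are also inputs to [CMY].

## 2. Non-rigid objects grow factorially

Let $\mathcal C$ be as in Theorem B. We suppress associators and unitors. For objects we write $AB=A\otimes B$ and $A^n=A^{\otimes n}$. The braiding is $c_{A,B}\colon AB\to BA$.

Let $\varepsilon_X\colon (DX)X\to\mathbf 1$ correspond to $1_{DX}$. The defining bijection is then
$$\operatorname{Hom}(W,DX)\xrightarrow{\sim}\operatorname{Hom}(WX,\mathbf 1),\qquad g\mapsto\varepsilon_X\circ(g\otimes1_X).\tag{1}$$
Its naturality in $X$ says that
$$\varepsilon_X\circ(1_{DX}\otimes g)=\varepsilon_W\circ(Dg\otimes1_W)\qquad\text{for }g\colon W\to X.\tag{2}$$
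Since $D$ is fully faithful, (1) and (2) give a second bijection
$$\operatorname{Hom}(W,X)\xrightarrow{\sim}\operatorname{Hom}((DX)W,\mathbf 1),\qquad g\mapsto\varepsilon_X\circ(1_{DX}\otimes g).\tag{3}$$

Applying (1) twice gives $\operatorname{Hom}(WX,DZ)\cong\operatorname{Hom}(W,D(XZ))$, naturally in $W$. Every object is isomorphic to some $DZ$, so $-\otimes X$ has a right adjoint. By the braiding, so does $X\otimes-$. Hence $\otimes$ is additive and right exact in each variable. In particular, it preserves epimorphisms.

Now fix $X$, and put
$$Y=DX,\qquad\varepsilon=\varepsilon_X\colon YX\to\mathbf 1,\qquad\tau=\varepsilon\circ c_{Y,X}^{-1}\colon XY\to\mathbf 1.$$
For $g\colon W\to X$ we have $\tau\circ(g\otimes1_Y)=\varepsilon\circ(1_Y\otimes g)\circ c_{Y,W}^{-1}$. So (3) yields a bijection
$$\operatorname{Hom}(W,X)\xrightarrow{\sim}\operatorname{Hom}(WY,\mathbf 1),\qquad g\mapsto\tau\circ(g\otimes1_Y).\tag{4}$$

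For any morphism $\kappa\colon K\to XY$, define
$$\widehat\kappa=(1_X\otimes\varepsilon)\circ(\kappa\otimes1_X)\colon KX\to X.$$
Call $\kappa$ *null* if $\widehat\kappa=0$. For vector spaces, $\widehat\kappa$ is the operator defined by the tensor $\kappa$, and $\tau\circ\kappa$ is its trace. The proof splits according to whether some null morphism has nonzero trace.

**Lemma 1 (Leibniz rule).** *Suppose that $\kappa\colon K\to XY$ is null and $\tau\circ\kappa\neq0$. Then for every $n\ge1$ there is an epimorphism*
$$YX^n\twoheadrightarrow(X^{n-1})^{\oplus n}.$$

*Proof.* Since $\mathbf 1$ is simple, $\tau\circ\kappa$ is an epimorphism, and hence so is $\varepsilon$. Call a morphism $p\colon YA\to B$ *good* if it is an epimorphism and
$$(1_X\otimes p)\circ(\kappa\otimes1_A)=0.\tag{5}$$
Since $\kappa$ is null, $\varepsilon\colon YX\to\mathbf 1$ is good.

Given a good $p\colon YA\to B$, define
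$$q=(1_X\otimes p)\circ(c_{Y,X}\otimes1_A)\colon YXA\to XB,$$
$$p^+=(\varepsilon\otimes1_A,\ q)\colon Y(XA)\to A\oplus XB.$$
Thus $Y$ either contracts with the new factor $X$, or passes it and acts on $A$. We claim that $p^+$ is good.

*The morphism $p^+$ is an epimorphism.* Suppose that $\alpha\circ(\varepsilon\otimes1_A)+\beta\circ q=0$ for morphisms $\alpha\colon A\to Z$ and $\beta\colon XB\to Z$. Precompose with
$$(c_{Y,X}^{-1}\circ\kappa)\otimes1_A\colon KA\to YXA.$$
The second term vanishes by (5), which leaves $\alpha\circ((\tau\circ\kappa)\otimes1_A)=0$. Hence $\alpha=0$. Since $p$ is an epimorphism, so is $q$, and therefore $\beta=0$.

*The morphism $p^+$ satisfies (5).* The first component of $(1_X\otimes p^+)\circ(\kappa\otimes1_{XA})$ is $\widehat\kappa\otimes1_A=0$. For the second, the hexagon identity $c_{XY,X}=(c_{X,X}\otimes1_Y)\circ(1_X\otimes c_{Y,X})$ and naturality of $c$ give
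$$(1_X\otimes c_{Y,X})\circ(\kappa\otimes1_X)=(c_{X,X}^{-1}\otimes1_Y)\circ(1_X\otimes\kappa)\circ c_{K,X}.$$
Tensor this on the right with $1_A$ and compose with $1_{XX}\otimes p$. The result is
$$(1_X\otimes q)\circ(\kappa\otimes1_{XA})=(c_{X,X}^{-1}\otimes1_B)\circ\Big(1_X\otimes\big[(1_X\otimes p)\circ(\kappa\otimes1_A)\big]\Big)\circ(c_{K,X}\otimes1_A).$$
The expression in square brackets is zero by (5). This proves the claim.

Put $p_1=\varepsilon$ and $p_{n+1}=p_n^+$. If $p_n$ maps $YX^n$ onto $(X^{n-1})^{\oplus n}$, then $p_{n+1}$ maps $YX^{n+1}$ onto
$$X^n\oplus\big(X\otimes(X^{n-1})^{\oplus n}\big)\cong(X^n)^{\oplus(n+1)}.\qquad\square$$

The next lemma is a version of McRae's criterion [M1, M2] that needs no pivotal structure.

**Lemma 2.** *Suppose that $\tau\circ\kappa=0$ for every null morphism $\kappa$. Then $X$ is rigid.*

*Proof.* Put $M=XY$ and $E=DM$. We first show that every null $\kappa\colon K\to M$ is zero. By (4), the morphism $\varepsilon_M\colon EXY\to\mathbf 1$ equals $\tau\circ(a\otimes1_Y)$ for some $a\colon EX\to X$. The morphism
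$$\nu=(a\otimes1_Y)\circ(1_E\otimes\kappa)\colon EK\to XY$$
is null, because $\widehat\nu=a\circ(1_E\otimes\widehat\kappa)$. Therefore
$$0=\tau\circ\nu=\varepsilon_M\circ(1_E\otimes\kappa).$$
By (3), applied to $M$, we get $\kappa=0$.

So the additive map $\kappa\mapsto\widehat\kappa$ is injective. Combining it with (4) and (1) gives an injection
$$\operatorname{Hom}(K,M)\hookrightarrow\operatorname{Hom}(KX,X)\cong\operatorname{Hom}(KXY,\mathbf 1)\cong\operatorname{Hom}(K,DM),$$
natural in $K$. By Yoneda's lemma it is induced by a monomorphism $M\to DM$. An anti-equivalence preserves length, so this monomorphism is an isomorphism. Hence $\kappa\mapsto\widehat\kappa$ is bijective for every $K$.

Taking $K=\mathbf 1$, we obtain $\iota\colon\mathbf 1\to XY$ with $\widehat\iota=1_X$. This is the first zigzag identity. The other zigzag $z=(\varepsilon\otimes1_Y)\circ(1_Y\otimes\iota)$ satisfies
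$$\varepsilon\circ(z\otimes1_X)=(\varepsilon\otimes\varepsilon)\circ(1_Y\otimes\iota\otimes1_X)=\varepsilon\circ(1_Y\otimes\widehat\iota\,)=\varepsilon,$$
so $z=1_Y$ by (1). Thus $Y$ is a left dual of $X$. In a braided category a left dual is also a right dual. $\square$

*Proof of Theorem B.* If $X$ is not rigid, Lemma 2 provides a null $\kappa$ with $\tau\circ\kappa\ne0$. Tensoring the epimorphism of Lemma 1 with $Y^{n-1}$ gives
$$Y^nX^n\twoheadrightarrow(Y^{n-1}X^{n-1})^{\oplus n}.$$
By induction, $Y^nX^n\twoheadrightarrow\mathbf 1^{\oplus n!}$. Finally, $(XY)^n\cong Y^nX^n$ by the braiding. $\square$

## 3. Weight modules grow exponentially

### Quoted results

For $m\in\mathbb Z$, Li's operator [Li] is
$$\Delta_m(x)=x^{mh_0/2}\exp\Big(\frac m2\sum_{n\ge1}\frac{(-1)^{n+1}}{n}h_nx^{-n}\Big).$$
Applied to a vector of a weight module it gives a finite sum, since each $h_n$ with $n\geq1$ preserves the $h_0$-eigenvalue and lowers the conformal weight.

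The *spectral flow* $\sigma^mW$ is the space $W$ with vertex operator $Y_W(\Delta_m(x)\,\cdot\,,x)$. The functor $\sigma^m$ is an automorphism of the category $\mathcal W$, with inverse $\sigma^{-m}$. It shifts $h_0$-eigenvalues by $mk$.

We use the following three results.

**(I) Finite length and simple objects** ([ACK], building on [AM]). Every module in $\mathcal W$ has finite length, and $\mathcal W$ is abelian. Every simple object is isomorphic to $\sigma^mS$, where $m\in\mathbb Z$ and $S$ is a simple module from the list
$$\mathcal L_r,\qquad\mathcal D^{\pm}_{r,s},\qquad\mathcal E_{\lambda;r,s}\qquad(1\le r<u,\ \ 1\le s<v,\ \ \lambda\in\mathbb C/2\mathbb Z).$$
Here $\mathcal L_r$ and $\mathcal D^\pm_{r,s}$ are highest or lowest weight modules. The module $\mathcal E_{\lambda;r,s}$ is a relaxed highest weight module whose $h_0$-eigenvalues lie in the coset $\lambda$.

**(II) Tensor structure** ([C]). The category $\mathcal W$ carries the braided tensor structure of [HLZ], with unit $V$. In particular, $\operatorname{Hom}(A\boxtimes B,W)$ is naturally isomorphic to the space of logarithmic intertwining operators of type $\binom{W}{A\,B}$. The coefficients of the universal intertwining operator span $A\boxtimes B$.

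**(III) Contragredients** ([ALSW, §2]). In a braided tensor category of $V$-modules as in [HLZ] that is closed under contragredients, there are natural isomorphisms
$$\operatorname{Hom}(W,X')\cong\operatorname{Hom}(W\boxtimes X,V').$$
Moreover, $\theta=e^{2\pi iL_0}$ satisfies the balancing equation and $\theta_{X'}=(\theta_X)'$.

The contragredient $W'=\bigoplus W_{\mu,d}^*$ of $W\in\mathcal W$ is a weight module of the same length as $W$. Hence $W'\in\mathcal W$, and $W''\cong W$ naturally. The module $V'$ is simple and its lowest conformal weight space is the trivial $\mathfrak{sl}_2$-module, so $V'\cong V$. Thus $\mathcal W$ satisfies the hypotheses of Theorem B, with $DX=X'$.

### The growth estimate

The next lemma is essentially due to Li [Li, §2]. We include the argument to show that logarithms cause no difficulty.

**Lemma 3.** *For $A,B\in\mathcal W$ and $m\in\mathbb Z$, we have $A\boxtimes\sigma^mB\cong\sigma^m(A\boxtimes B)$.*

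*Proof.* For $w\in V$ and $n\geq0$, we have the following relations on $A$:
$$[h_n,Y_A(w,x_0)]=\sum_{j=0}^n\binom njx_0^{n-j}Y_A(h_jw,x_0),\qquad[L_{-1},h_n]=-nh_{n-1}.$$
They exponentiate to Li's identities
$$\Delta_m(x_2)Y_A(w,x_0)=Y_A(\Delta_m(x_2+x_0)w,x_0)\Delta_m(x_2),\qquad[L_{-1},\Delta_m(x)]=-\tfrac{d}{dx}\Delta_m(x).$$

Given a logarithmic intertwining operator $\mathcal Y$ of type $\binom W{A\,B}$, put $\widetilde{\mathcal Y}(a,x)=\mathcal Y(\Delta_m(x)a,x)$. We check that this is an intertwining operator of type $\binom{\sigma^mW}{A\ \sigma^mB}$.

Lower truncation holds because $\Delta_m(x)a$ is a finite sum. The $L_{-1}$-derivative property follows from Li's second identity. For the Jacobi identity, apply the Jacobi identity of $\mathcal Y$ to $\Delta_m(x_1)w\in V[x_1^{\pm1}]$ and $\Delta_m(x_2)a$. The two product terms are already those required for $\widetilde{\mathcal Y}$. In the iterate term, the delta function lets us replace $\Delta_m(x_1)$ by $\Delta_m(x_2+x_0)$. Li's first identity then turns it into the iterate term for $\widetilde{\mathcal Y}$.

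The map $\mathcal Y\mapsto\widetilde{\mathcal Y}$ is natural in $W$, and replacing $m$ by $-m$ gives its inverse. Hence
$$\operatorname{Hom}(A\boxtimes\sigma^mB,\sigma^mW)\cong\operatorname{Hom}(A\boxtimes B,W)\cong\operatorname{Hom}(\sigma^m(A\boxtimes B),\sigma^mW)$$
naturally in $W$. Yoneda's lemma finishes the proof. $\square$

For $\lambda\in\mathbb C/2\mathbb Z$, let $\mathcal W_\lambda$ consist of the modules in $\mathcal W$ whose $h_0$-eigenvalues lie in $\lambda$. The $h_0$-eigenvalues of $V$ are even, so every object of $\mathcal W$ is a finite direct sum of objects from these subcategories. Intertwining operators add $h_0$-eigenvalues, and contragredients negate them. Hence
$$\mathcal W_\lambda\boxtimes\mathcal W_\mu\subseteq\mathcal W_{\lambda+\mu},\qquad(\mathcal W_\lambda)'\subseteq\mathcal W_{-\lambda}.\tag{6}$$
Write $\ell(W)$ for the length of $W$.

**Lemma 4.** *For each $M\in\mathcal W_0$ there is a constant $b$ such that $\ell(M^{\boxtimes n})\le b^n$ for all $n\geq1$.*

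*Proof.* Let $\mathcal S$ be the set of simple modules in the list in (I) whose $h_0$-eigenvalues lie in $\frac1v\mathbb Z$. This set is finite, because $\frac1v\mathbb Z/2\mathbb Z$ is finite. Put
$$b=\max_{S\in\mathcal S}\ell(M\boxtimes S).$$

Let $T\in\mathcal W_0$ be simple, and write $T\cong\sigma^mS$ as in (I). The $h_0$-eigenvalues of $S$ lie in $-mk+2\mathbb Z\subseteq\frac1v\mathbb Z$, so $S\in\mathcal S$. By Lemma 3,
$$\ell(M\boxtimes T)=\ell(M\boxtimes S)\le b.$$
Since $M\boxtimes-$ is right exact, induction on length gives $\ell(M\boxtimes W)\le b\,\ell(W)$ for all $W\in\mathcal W_0$. By (6), this applies successively to $W=V,\ M,\ M^{\boxtimes2},\dots$. $\square$

## 4. Proof of Theorem A

Let $X\in\mathcal W_\lambda$. By (6), $X\boxtimes X'\in\mathcal W_0$. So Lemma 4 gives a constant $b$ with
$$\ell\big((X\boxtimes X')^{\boxtimes n}\big)\le b^n<n!$$
for large $n$. By Theorem B, $X$ is rigid. Finite direct sums of rigid objects are rigid, so $\mathcal W$ is rigid.

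For any $X\in\mathcal W$, a left dual with its evaluation represents the functor $\operatorname{Hom}(-\boxtimes X,V)$. It is therefore isomorphic to $(X',\varepsilon_X)$. By (2), the dual of a morphism $g$ is then its contragredient $g'$. So the identity $\theta_{X'}=(\theta_X)'$ in (III) is exactly the ribbon condition for the twist $\theta=e^{2\pi iL_0}$. $\square$
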